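\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\ed}{\Delta_{\textnormal{\textsf{edit}}}}
\newcommand{\ham}{\Delta_{\textnormal{\textsf{Hamming}}}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}

\title{Isometric Embeddings of Hamming Metric\\ into Edit Metric at Rate $1/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map $\varphi:\Sigma^n\to\Sigma^N$ is an \emph{isometric embedding} of the Hamming metric into the edit metric if $\ed(\varphi(x),\varphi(y))=\ham(x,y)$ for all $x,y$. Its \emph{rate} is $n/N$. The optimal asymptotic rate for binary strings was known to lie between $\frac18$ and $\frac37$.

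We construct binary embeddings of rate $\frac16$ for every $n$. The proof needs no computer search: it bounds the total probability of all minimal violations of isometry by an eight-state automaton. We also prove that the optimal binary rate is strictly below $\frac13$, and that binary embeddings which multiply all distances by a factor other than $1$ have rate at most $\frac14+o(1)$.

For large alphabets, the optimal rate was known to lie between $\frac13-o(1)$ and $\frac12$. We show that neither endpoint is the answer. Rates approaching $\frac5{14}>0.357$ are achievable, and no alphabet allows an asymptotic rate of $\frac{3-\sqrt5}{2}<0.382$.
\end{abstract}

\section{Introduction}

The Hamming distance between two strings counts substitutions, while the edit distance also allows insertions and deletions. An isometric embedding of the first metric into the second transfers lower bounds and codes from one to the other, at a price determined by its rate. Bhattacharya, Dey, Goldenberg, Habib, Haeupler, Karthik C.~S., and Kouck\'y~\cite{BDG} gave the first such embeddings of constant rate. Their work leaves the following question open.

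\begin{center}
\textit{How large a Hamming cube fits isometrically\\ among the strings of length $N$ under edit distance?}
\end{center}

For an alphabet $\Sigma$ of size $q$, let $n_q(N)$ be the largest $n$ for which an isometric embedding $\Sigma^n\to\Sigma^N$ exists, and put $R_q:=\limsup_{N\to\infty}n_q(N)/N$. We improve the known bounds on $R_q$ from both sides, for binary strings and for large alphabets.

\subsection{A Binary Embedding of Rate $1/6$}

The best previous rate for binary strings is $\frac18$~\cite{BDG}. It rests on a code of $676$ words of length $320$ that was found by computer. Our main result is the following.

\begin{theorem}\label{thm:main}
For every positive integer $n$, there is an isometric embedding $\varphi_n:\{0,1\}^n\to\{0,1\}^{6n}$ of the Hamming metric into the edit metric. A randomized algorithm finds one in time $\mathrm{poly}(n)$, with error probability at most $1/n$.
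\end{theorem}

The numerical part of the proof is a table of seven rows, which can be checked with a calculator. Through the reductions in~\cite{BDG}, Theorem~\ref{thm:main} raises the leading constant in their communication lower bound for exact edit distance from $\frac18$ to $\frac16$. It also raises the limiting relative distance of their black-box edit codes from $\frac1{16}$ to $\frac1{12}$.

\subsection{Impossibility Results}

It is shown in~\cite{BDG} that $R_q\le\frac12-\frac1{16q}$, and Bhattacharya~\cite[Theorem 4.30]{Bha} proved $R_2\le\frac37$.

\begin{theorem}\label{thm:upper}
We have $R_2<\frac13$. For $q\ge3$, $R_q$ is at most the unique root in $(0,1)$ of
\[r=(1-r)^2-(1-r)^3/q.\]
In particular, $R_q<\frac{3-\sqrt5}{2}$ for every $q$.
\end{theorem}

A \emph{$1$-embedding} multiplies all distances by a common factor $K\ge1$, which is necessarily an integer. The authors of~\cite{BDG} speculate that a binary $1$-embedding of rate above $\frac13$ must be isometric. For large $n$ this is true, even with $\frac13$ replaced by any constant above $\frac14$.

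\begin{theorem}\label{thm:scaled}
If $\varphi:\{0,1\}^n\to\{0,1\}^N$ satisfies $\ed(\varphi(x),\varphi(y))=K\cdot\ham(x,y)$ for all $x,y$, where $K\ge1$, then $Kn\le\left(\frac12+O(n^{-1/3})\right)N$.
\end{theorem}

Together, Theorems~\ref{thm:upper} and~\ref{thm:scaled} show that for large $n$ no binary $1$-embedding has rate $\frac13$ or more.

\subsection{Larger Alphabets and Surpassing Rate $1/3$}

The large-alphabet construction of~\cite{BDG} has rate approaching $\frac13$. A different spacing of the input symbols does better.

\begin{theorem}\label{thm:large}
For every $\varepsilon>0$ there is $q_0=O(\varepsilon^{-2})$ such that, whenever $|\Sigma|\ge q_0$ and $n\ge1$, there is an isometric embedding $\Sigma^n\to\Sigma^N$ of rate at least $\frac5{14}-\varepsilon$.
\end{theorem}

Both constructions pad the input with symbols that are locally distinct. Among all constructions with that property, $\frac5{14}$ is optimal (Proposition~\ref{prop:tight}).

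We do not determine $R_q$ for any $q$. In particular, we do not reach the binary rate $\frac15$ that~\cite{BDG} suggest might be attainable. The remaining gap for binary strings is $\frac16\le R_2<\frac13$.

\subsection{Related Works}

\paragraph{Embedding Hamming metric into edit metric.}
Earlier embeddings, beginning with the near-isometry of Rubinstein~\cite{Rub}, had vanishing rate. From~\cite{BDG} we take the description of embeddings by strings with wildcards, the splitting of an alignment where it meets the main diagonal, and the use of shift alignments for upper bounds. We also use two of their theorems, stated in Section~\ref{sec:prelim}.

\paragraph{Counting alignments.}
Dan\v{c}\'ik and Paterson~\cite{DP} bounded the longest common subsequence of random strings by counting only canonical alignments with a finite automaton; see also Lueker~\cite{Lue}. Counting bounds for the edit distance of random strings appear in~\cite{GMR,BS}. These works concern two independent strings. Here both strings come from one pattern, and an adversary controls some of their symbols.

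\paragraph{Avoiding forbidden substrings.}
The potential in Section~\ref{sec:embedding} is a weighted form of an argument of Miller~\cite{Mil}. Theorem~\ref{thm:large}, like its predecessor, uses a variant of the synchronization strings of Haeupler and Shahrasbi~\cite{HS}; see~\cite{CHL,XFQT} for their alphabet size.

\subsection{Organization of Paper}

Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:canonical}--\ref{sec:embedding} prove Theorem~\ref{thm:main}. Section~\ref{sec:large} proves Theorem~\ref{thm:large}, and Section~\ref{sec:upper} contains the upper bounds.

\section{Proof Overview}\label{sec:overview}

\paragraph{The binary embedding.}
We separate consecutive input bits by random blocks of five bits. If the result is not isometric, it contains a minimal substring that is not, which we call an obstruction. We show that obstructions are rare enough to be avoided. Three observations make the count efficient.
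\begin{enumerate}
\item We may assume that the two inputs differ everywhere. An input bit then takes opposite values in the two embedded strings, so it cannot be chosen separately for each of them.
\item In the lexicographically first optimal alignment, each edit restricts the next one. An automaton records these restrictions.
\item No obstruction is a proper prefix of another. One potential therefore bounds obstructions of all lengths together, and short ones need no separate treatment.
\end{enumerate}
Strings with many runs have more cheap alignments, so we bias the blocks slightly towards having few runs.

\paragraph{Large alphabets.}
We place the input symbols at five residues modulo $14$ whose differences cover all residues. Every shift then aligns two input positions at least once per period. This forces the shift by one to be an optimal way of leaving the diagonal, and that alignment is easy to check.

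\paragraph{Upper bounds.}
Under a shift, a fixed symbol is aligned with an input position, that position is aligned with another, and so on until the next fixed symbol. Each such link costs at most one substitution. We perturb the shift randomly so that the symbols along a link are nearly independent. For binary strings, at most about half of the links then cost anything, which gives $R_2\le(1-R_2)/2$. A local modification makes this inequality strict.

\section{Preliminaries}\label{sec:prelim}

We write $[E]$ for the indicator of a condition $E$. For a string $X$, $\alt(X)$ is the number of indices $i$ with $X_i\ne X_{i+1}$.

\paragraph{Alignments.}
An alignment of $X,Y\in\Sigma^N$ is a lattice path from $(0,0)$ to $(N,N)$. A diagonal step $(i,j)\to(i+1,j+1)$ is a match $\sM$ if $X_{i+1}=Y_{j+1}$, and a substitution $\sS$ otherwise. A step to $(i,j+1)$ is an insertion $\sI$, and a step to $(i+1,j)$ is a deletion $\sD$. Matches are free and all other steps cost one. Let $g(i,j)$ be the edit distance between $X_{i+1}\cdots X_N$ and $Y_{j+1}\cdots Y_N$. We use two standard facts (see~\cite{Ukk}). First, $g$ changes by at most one when one coordinate changes by one. Second, for $i,j<N$,
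\begin{equation}\label{eq:diag}
0\le g(i,j)-g(i+1,j+1)\le[X_{i+1}\ne Y_{j+1}].
\end{equation}

\paragraph{Templates.}
A \emph{template} is a string $w$ over $\Sigma\cup\{\star\}$. It has $n(w)$ stars, and its other positions are \emph{frozen}. An \emph{instantiation} replaces each star by a symbol of $\Sigma$. Two instantiations are \emph{opposite} if they differ at every star. The template is \emph{isometric} if $\ed=\ham$ on its instantiations. Substrings of isometric templates are isometric, and appending frozen symbols preserves isometry, because a common prefix or suffix does not affect either distance. The template $\star\star\star$ is not isometric, as $\ed(010,101)=2$.

An isometric template is an isometric embedding. The structure theorem of~\cite{BDG} gives the converse.

\begin{theorem}[{\cite[Section 10]{BDG}}]\label{thm:structure}
If there is an isometric embedding $\Sigma^n\to\Sigma^N$, then its image is the set of instantiations of a template of length $N$ with $n$ stars, and this template is isometric.
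\end{theorem}

\begin{theorem}[{\cite[Section 5]{BDG}}]\label{thm:self}
Let $0<\varepsilon\le\frac12$ and $|\Sigma|\ge e^2\varepsilon^{-2}(1+4\varepsilon^{1/4})$. For every $N$ there is $z\in\Sigma^N$ with the following property. If a substring of $z$ of length $\ell$ is aligned with itself, and no position is aligned with itself, then the alignment has fewer than $\varepsilon\ell$ matches.
\end{theorem}

\begin{defi}
An \emph{obstruction} is a template that is not isometric, but all of whose proper substrings are isometric.
\end{defi}

\begin{lemma}\label{lem:obstruction}
An obstruction $w$ begins and ends with a star, and has opposite instantiations $X,Y$ with $\ed(X,Y)<n(w)$. For any such pair, an optimal alignment begins with an insertion or a deletion and meets the diagonal $i=j$ only at its endpoints.
\end{lemma}

\begin{proof}
A frozen end could be removed, contradicting minimality. Take instantiations with $\ed<\ham$. If they agree at a star, changing one of them there raises $\ham$ by one and $\ed$ by at most one. Repeating this makes them opposite. An alignment through $(i,i)$ with $0<i<|w|$ splits into alignments of two isometric substrings, so it costs at least $n(w)$. Since $|w|\ge2$, this also rules out a diagonal first step.
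\end{proof}

\section{Canonical Alignments}\label{sec:canonical}

In Sections~\ref{sec:canonical}--\ref{sec:embedding} the alphabet is binary. Fix an obstruction $w$ of length $N$, and let $c<n(w)$ be the least edit distance between opposite instantiations. Consider all triples consisting of opposite instantiations $X,Y$ and an alignment of cost $c$ that begins with an insertion. Such triples exist because $X$ and $Y$ can be exchanged. By Lemma~\ref{lem:obstruction}, their alignments satisfy $i<j$ except at the endpoints. Choose a triple whose word of steps is lexicographically first for the order $\sM<\sS<\sI<\sD$, and call it \emph{canonical}.

\begin{lemma}\label{lem:canonical}
The canonical alignment has the following properties.
\begin{enumerate}
\item If it inserts or deletes from a point $(i,j)$ with $j<N$, then $X_{i+1}\ne Y_{j+1}$ and $g(i+1,j+1)=g(i,j)$.
\item It never substitutes $Y_j$ for a symbol of $X$ when $j$ is a star position.
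\end{enumerate}
\end{lemma}

\begin{proof}
If the conclusion of (1) fails, then by~\eqref{eq:diag} the diagonal step is also optimal. At $(0,0)$ this contradicts Lemma~\ref{lem:obstruction}. Elsewhere it gives an earlier word.

For (2), suppose that $X_i\ne Y_j$ are aligned, so that $i<j$. Flip the star $j$ in both strings. The earlier steps are unaffected, this step becomes a match, and at most one later match becomes a substitution. The cost does not increase and the word becomes earlier, a contradiction.
\end{proof}

\paragraph{Moves and states.}
\emph{Column $j$} consists of the points with second coordinate $j$. Suppose that the alignment enters column $j$ at $(i,j)$, where $1\le j<N$. Its steps from there until it enters column $j+1$ form a \emph{move}. Put
\[p:=[X_{i+1}\ne Y_j],\qquad \eta:=[Y_{j+1}\ne Y_j],\qquad \xi:=[X_{i+2}\ne X_{i+1}].\]
Thus $X_{i+1}=Y_{j+1}$ exactly when $\eta=p$. Besides $\sM,\sS,\sI$, we use a move $\sD^+$. It deletes the maximal run $X_{i+1}\cdots X_{i+m}$ of symbols different from $Y_{j+1}$, and then matches $X_{i+m+1}$. For this move, put $\xi':=[X_{i+m+2}\ne X_{i+m+1}]$.

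We attach to each entry point a \emph{state} $P_p$, $Q_p$, $A_p$ or $B_p$. The point $(0,1)$ has state $A_1$. If $\eta=p$, the only permitted move is $\sM$. The remaining rules are as follows.
\begin{center}
\begin{tabular}{c|cc|l}
state & after $\sM$, if $\xi=0$ & after $\sM$, if $\xi=1$ & permitted moves if $\eta\ne p$\\ \hline
$P_p$ & $P_0$ & $P_1$ & $\sS,\ \sI,\ \sD^+$\\
$Q_p$ & $Q_0$ & $P_1$ & $\sS,\ \sI$\\
$A_p$ & $A_0$ & $Q_1$ & $\sI$\\
$B_0$ & $B_0$ & $B_1$ & $\sS,\ \sD^+$\\
$B_1$ & $P_0$ & $P_1$ & $\sD^+$
\end{tabular}
\end{center}
After $\sS$ the state is $P_1$ if $\xi=0$, and $Q_0$ if $\xi=1$. After $\sI$ it is $A_1$. After $\sD^+$ it is $B_{\xi'}$. In each case the new subscript equals the new value of $p$.

\begin{lemma}\label{lem:automaton}
The canonical alignment makes only permitted moves.
\end{lemma}

\begin{proof}
If $\eta=p$, the move is $\sM$ by Lemma~\ref{lem:canonical}(1). Put $\delta:=g(i+1,j)-g(i,j)\in\{-1,0,1\}$. We maintain these invariants at entry points:
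\[Q:\ \delta\ge0,\qquad\quad A:\ \delta=1,\qquad\quad B:\ X_i=Y_j\ \text{ and }\ g(i-1,j)=g(i,j)+1.\]

\emph{States $Q$ and $A$.} A deletion requires $\delta=-1$. A substitution requires $g(i+1,j+1)=g(i,j)-1$, and hence $\delta\le0$. This justifies the rows $Q_p$ and $A_p$. By~\eqref{eq:diag},
\[g(i+2,j+1)\ge g(i+1,j)-[X_{i+2}\ne Y_{j+1}].\]
So the new value of $\delta$ is at least $\delta-\xi$ after $\sM$, and at least $\delta+\xi$ after $\sS$. After $\sI$, including the first step, it is $1$ by Lemma~\ref{lem:canonical}(1). Hence every transition into $Q$ or $A$ establishes the invariant.

\emph{Deletions and state $B$.} Call a point $(i,j)$ \emph{tight} if $g(i,j+1)=g(i,j)+1$. Neither an insertion nor a substitution is optimal from a tight point, and a match from a tight point establishes the invariant of $B$. By Lemma~\ref{lem:canonical}(1), a deletion in a column $j<N$ starts at a mismatch and ends at a tight point. Thus a move that begins with a deletion is $\sD^+$, and it establishes the invariant of $B$.

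Finally, in state $B$, inequality~\eqref{eq:diag} gives
\[g(i,j+1)\ge g(i-1,j)-[X_i\ne Y_{j+1}]=g(i,j)+1-\eta.\]
This rules out $\sI$, and shows that the point is tight when $\eta=0$. So a mismatch in state $B_1$ allows only $\sD^+$, and a match in state $B_0$ preserves the invariant.
\end{proof}

\section{Obstructions Are Rare}\label{sec:rare}

Fix the constants
\[\lambda=0.1,\qquad u=0.125,\qquad v=0.08,\qquad \gamma=0.95,\]
and note that $uv=\lambda^2$. A \emph{block} is a string $b\in\{0,1\}^5$. We give it the probability
\[\mu(b):=\frac{\gamma^{2\alt(b)}}{2(1+\gamma^2)^4}.\]
For a sequence of blocks $\beta=(b_1,\dots,b_k)$, write $|\beta|:=k$, $\mu(\beta):=\prod_h\mu(b_h)$, and
\[w_\beta:=\star\,b_1\star b_2\star\cdots\star b_k\,\star.\]
Let $\mathcal F$ be the set of those $\beta$ for which $w_\beta$ is an obstruction.

\begin{theorem}\label{thm:rare}
$\sum_{\beta\in\mathcal F}\mu(\beta)\cdot1.04^{|\beta|}\le0.02$.
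\end{theorem}

\paragraph{A weighted forest.}
A node of depth $j\ge1$ consists of a binary string $Y_1\cdots Y_j$ and a sequence of $j-1$ moves from $(0,1)$ to a point $(i,j)$ with $i<j$. It determines $X_1\cdots X_j$: we put $X_h=1-Y_h$ if $h\equiv1\pmod6$, and $X_h=Y_h$ otherwise. There are two roots, one for each value of $Y_1$, both in state $A_1$.

A child is obtained by choosing $Y_{j+1}$ and a permitted move, subject to two restrictions. The move $\sS$ is excluded if $j+1\equiv1\pmod6$. The move $\sD^+$ is allowed only if it stays in the region $i<j$, that is, only if $i+m<j$. All the quantities involved are determined by $Y_1\cdots Y_{j+1}$. The edge to the child has weight
\[\sM:\ \gamma^{\eta+\xi},\qquad \sS:\ \lambda\gamma^{\eta+\xi},\qquad \sI:\ v\gamma^{\eta},\qquad \sD^+:\ u^m\gamma^{\eta+1+\xi'}.\]
The weight $\omega$ of a node is the product of the edge weights on the path from its root. It contains one factor $\gamma$ for each alternation of $Y$, and one for each consumed symbol of $X$ that differs from its successor.

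\paragraph{One step.}
Let $V=(P_0,P_1,Q_0,Q_1,A_0,A_1,B_0,B_1)$ assign a nonnegative number to each state. Define
\begin{gather*}
m_0=P_0,\qquad m_1=\gamma P_1,\qquad s_0=\lambda P_1,\qquad s_1=\lambda\gamma Q_0,\qquad \iota=vA_1,\\
d_1=u\gamma\max(B_0,\gamma B_1),\qquad d_0=ud_1,\qquad e_\xi=\max(s_\xi+d_\xi,\ s_{1-\xi}).
\end{gather*}
Let $TV$ be the vector with the following entries, where $\xi$ ranges over $\{0,1\}$:
\begin{align*}
P'_p&=\max_\xi\left(\gamma^pm_\xi+\gamma^{1-p}(e_\xi+\iota)\right),\\
Q'_p&=\gamma^p\max(Q_0,\gamma P_1)+\gamma^{1-p}\left(\max(s_0,s_1)+\iota\right),\\
A'_p&=\gamma^p\max(A_0,\gamma Q_1)+\gamma^{1-p}\iota,\\
B'_0&=\max_\xi\left(\gamma^\xi B_\xi+\gamma e_\xi\right),\qquad\qquad
B'_1=\max_\xi\left(\gamma m_\xi+d_\xi\right).
\end{align*}
Define $T_\star V$ by the same formulas with $s_0=s_1=0$.

\begin{claim}\label{cl:step}
For a node of depth $j$, the sum over its children of the edge weight times the $V$-value of the child's state is at most the $TV$-value of its own state. If $j+1\equiv1\pmod6$, the same holds with $T_\star$.
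\end{claim}

\begin{proof}
One choice of $Y_{j+1}$ has $\eta=p$ and gives a match. It contributes the first summand of each formula. The other choice has $\eta=1-p$. Apart from the factor $\gamma^{1-p}$, its moves $\sS$, $\sI$ and $\sD^+$ contribute at most $s_\xi$, $\iota$ and $d_\xi$, respectively. For $\sD^+$ we use that $m=1$ when $\xi=1$, and $m\ge2$ when $\xi=0$.

If $j-i\ge2$, then $\xi$ is determined by the node. It is therefore the same for both choices of $Y_{j+1}$, and the claim follows. If $j-i=1$, the two choices may have different values of $\xi$. In that case $\sD^+$ is unavailable, and the claim follows from $e_\xi\ge\max(s_0,s_1)$.
\end{proof}

\paragraph{Six steps.}
The rows of the table below satisfy $T_\star V^0\le V^1$, $\ TV^h\le V^{h+1}$ for $1\le h\le5$, and $V^6\le2.27\,V^0$. Each row after the first is obtained by applying the formulas to the previous row and rounding up.
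\begin{center}
\begin{tabular}{c|rrrrrrrr}
 & $P_0$ & $P_1$ & $Q_0$ & $Q_1$ & $A_0$ & $A_1$ & $B_0$ & $B_1$\\ \hline
$V^0$ & 1000 & 965 & 925 & 893 & 780 & 746 & 841 & 838\\
$V^1$ & 1069 & 1031 & 982 & 939 & 906 & 866 & 891 & 971\\
$V^2$ & 1246 & 1203 & 1146 & 1106 & 972 & 930 & 1116 & 1041\\
$V^3$ & 1447 & 1402 & 1331 & 1284 & 1122 & 1073 & 1247 & 1219\\
$V^4$ & 1680 & 1626 & 1547 & 1492 & 1302 & 1245 & 1419 & 1414\\
$V^5$ & 1950 & 1883 & 1797 & 1732 & 1513 & 1447 & 1643 & 1636\\
$V^6$ & 2263 & 2181 & 2086 & 2012 & 1756 & 1679 & 1902 & 1895
\end{tabular}
\end{center}
For example, the row $V^1$ gives $m_1=979.45$, $\iota=69.28$, $e_0<116.8$ and $e_1<202.9$. Hence
\[P_0'\le\max(1069+0.95\cdot186.08,\ \ 979.45+0.95\cdot272.18)<1246.\]

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
Give a node of depth $6k+1$ the mass $2.27^{-k}\cdot\omega\cdot V^0(\text{its state})$. By Claim~\ref{cl:step} and the table, this is at least the total mass of its descendants of depth $6k+7$. So any set of such nodes, none an ancestor of another, has total mass at most that of the two roots, which is $2\cdot746$.

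Let $\beta\in\mathcal F$ and $k=|\beta|$. Follow the canonical alignment of $w_\beta$ until it enters its last column. By Lemmas~\ref{lem:canonical} and~\ref{lem:automaton}, this gives a node of depth $6k+1$, whose weight we denote by $\omega_\beta$. The node determines $\beta$. None of these nodes is an ancestor of another, because no obstruction is a proper prefix of another. Every entry of $V^0$ is at least $746$, so
\begin{equation}\label{eq:antichain}
\sum_{\beta\in\mathcal F}2.27^{-|\beta|}\,\omega_\beta\le2.
\end{equation}

We now bound $\omega_\beta$ from below. The alignment has cost $c\le k$, and it has equally many insertions and deletions. Giving the steps $\sS,\sI,\sD$ the weights $\lambda,v,u$, their product is therefore $\lambda^c$. The weight $\omega_\beta$ omits the first insertion, at least one final deletion, and possibly some factors $\gamma$. Thus
\[\omega_\beta\ge\frac{\lambda^c}{uv}\,\gamma^{\alt(X)+\alt(Y)}\ge\lambda^{k-2}\gamma^{\alt(X)+\alt(Y)}.\]
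There are $2k$ adjacent pairs consisting of a star and a frozen position, and each is an alternation in exactly one of $X$ and $Y$. Hence $\alt(X)+\alt(Y)=2k+2\sum_h\alt(b_h)$. It follows that
\[\gamma^{\alt(X)+\alt(Y)}=Z^k\mu(\beta),\qquad\text{where } Z:=2\gamma^2(1+\gamma^2)^4>23.64.\]
Substituting into~\eqref{eq:antichain} gives $\sum_{\beta\in\mathcal F}\mu(\beta)(\lambda Z/2.27)^{|\beta|}\le2\lambda^2=0.02$. Finally, $\lambda Z/2.27>1.04$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:embedding}

We find a sequence $\zeta$ of $n-1$ blocks in which no member of $\mathcal F$ occurs consecutively. Obstructions begin and end with stars, so $w_\zeta$ then contains no obstruction and is isometric. It has $n$ stars and length $6n-5$, and appending five zeros gives the embedding.

Fix a cutoff $J$. For a sequence of blocks $z$, define
\[\Phi(z):=\sum\mu(\beta'')\cdot1.03^{|\beta''|},\qquad\Psi(z):=\max(1-\Phi(z),0).\]
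The sum runs over all decompositions $\beta=\beta'\beta''$ with $\beta\in\mathcal F$ and $|\beta|\le J$ such that $\beta'$ is a nonempty suffix of $z$. The empty sequence has $\Psi=1$. If $z$ ends with a member of $\mathcal F$ of length at most $J$, then $\Psi(z)=0$.

Append a block $b$ drawn from $\mu$. In expectation, the terms of $\Phi(zb)$ with $|\beta'|\ge2$ contribute at most $\Phi(z)/1.03$. Those with $|\beta'|=1$ contribute at most $0.02/1.03$, by Theorem~\ref{thm:rare}. So whenever $\Psi(z)>0$,
\begin{equation}\label{eq:psi}
\sum_b\mu(b)\Psi(zb)\ge1-\frac{\Phi(z)+0.02}{1.03}=\frac{0.01+\Psi(z)}{1.03}>0.
\end{equation}
We can therefore keep $\Psi$ positive forever. Taking $J=n$ proves that $\zeta$ exists.

For the algorithm, take $J=O(\log n)$ and list the members of $\mathcal F$ of length at most $J$ by brute force, in time $2^{O(J)}=\mathrm{poly}(n)$. Given $z$, choose the next block with probability proportional to $\mu(b)\Psi(zb)$. No listed sequence ever appears. Starting from any reachable $z_0$, the probability that the next $k$ blocks form a given sequence $\beta$ is, by~\eqref{eq:psi}, at most
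\[\mu(\beta)\cdot1.03^k\prod_{h=1}^k\frac{\Psi(z_h)}{0.01+\Psi(z_{h-1})}\le100\,\mu(\beta)\cdot1.03^k.\]
Here $z_h$ is $z_0$ followed by the first $h$ blocks of $\beta$. By Theorem~\ref{thm:rare} and a union bound, a member of $\mathcal F$ longer than $J$ appears with probability at most $2n(1.03/1.04)^J$. This is at most $1/n$ for a suitable $J=O(\log n)$.\qed

\section{Embeddings over Larger Alphabets}\label{sec:large}

Call an integer \emph{marked} if it is congruent modulo $14$ to an element of
\[S:=\{0,1,5,7,11\}.\]
The runs of unmarked integers between consecutive marks have lengths $0,3,1,3,2$, cyclically. The differences $1-0$, $7-5$, $14-11$, $5-1$, $5-0$, $7-1$, $7-0$ and their negatives cover all nonzero residues. So for every $s\ge1$ there is $c_s\in S$ such that $c_s+s$ is marked. Necessarily $c_1=0$.

\begin{lemma}\label{lem:fourteen}
Suppose that the positions $a+1,\dots,b$ contain $n$ marks. Consider a path from $(a,a)$ to $(b,b)$ with $i<j$ except at its endpoints, having $d\ge1$ insertions and $d$ deletions. If $F$ of its diagonal steps pair two unmarked positions, then $2d+F\ge n$.
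\end{lemma}

\begin{proof}
Consider first the path with $d=1$, which pairs each position with the next. A run of $r$ unmarked positions between two marks contributes $\max(r-1,0)$ to $F$. These contributions are $0,2,0,2,1$, cyclically. Any $n-1$ consecutive ones sum to at least $n-2$, because a $2$ lies between any two zeros. So the lemma holds for this path. We show that this path minimizes $2d+F$.

Let $H$ count the diagonal steps that pair two marks, and let $U$ count the insertions and deletions of marks. Exactly $2n-U-H$ diagonal steps involve a mark, so
\[2d+F=(b-a)-2n+d+U+H.\]
All the paths under consideration have the same first step and the same last step. Let $U'$ be the part of $U$ that comes from the other steps, and let $H_1$ be the value of $H$ for the path with $d=1$. It suffices to prove that $H_1\le(d-1)+U'+H$.

Put $h_s(i):=\lfloor(i-c_s)/14\rfloor$, and give the point $(i,j)$ the potential $h_{j-i}(i)$. From $(a,a+1)$ to $(b-1,b)$ the potential rises by exactly $H_1$. We account for this rise step by step.
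\begin{itemize}
\item A diagonal step raises the potential by at most one, and only if it pairs two marks.
\item An insertion from $(i,i+s)$ changes it by $h_{s+1}(i)-h_s(i)$.
\item A deletion from $(i',i'+s+1)$ changes it by $h_s(i')-h_{s+1}(i')+[i'+1\equiv c_s \pmod{14}]$. The last term is nonzero only if a mark is deleted.
\end{itemize}
This part of the path starts and ends with $j-i=1$. So its $d-1$ insertions and $d-1$ deletions can be paired, each step from $j-i=s$ to $s+1$ with a step from $s+1$ to $s$. The function $h_{s+1}-h_s$ takes at most two values, and they are consecutive. Each pair therefore contributes at most one, plus one more if it deletes a mark. Summing gives $H_1\le H+(d-1)+U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $M=O(1/\varepsilon)$ be a multiple of $14$ with $1/M\le\varepsilon$. Take a sufficiently long string $z$ from Theorem~\ref{thm:self} with parameter $1/M$. Form a template by replacing $z_i$ with a star whenever $i$ is marked and is not a multiple of $M$.

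Suppose that this template contains an obstruction, of length $\ell$ and with $n'$ stars. Its positions contain at least $n'+\lfloor\ell/M\rfloor$ marks. By Lemma~\ref{lem:obstruction}, two of its instantiations have an alignment of cost less than $n'$ to which Lemma~\ref{lem:fourteen} applies. By the choice of $z$, at most $\lfloor\ell/M\rfloor$ of the $F$ unmarked pairs are matches. So the cost is at least $2d+F-\lfloor\ell/M\rfloor\ge n'$, a contradiction.

Thus the template is isometric. Its stars form a periodic set of density $\frac5{14}-\frac1M$. By averaging, some substring with exactly $n$ stars has at least this density.
\end{proof}

\section{Upper Bounds on the Rate}\label{sec:upper}

\subsection{Links}

Let $w$ be a template of length $N$. Let $\sigma$ be a strictly increasing partial map on $\{1,\dots,N\}$ with $\sigma(i)>i$. It defines an alignment that pairs $X_i$ with $Y_{\sigma(i)}$ and has $2(N-|\operatorname{dom}\sigma|)$ insertions and deletions.

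A \emph{link of order $k\ge0$} is a sequence $i,\sigma(i),\dots,\sigma^{k+1}(i)$ whose two ends are frozen and whose $k$ inner positions are stars. Let $a$ and $b$ be the symbols at its ends. The link is \emph{blocked} if the complete graph on $\Sigma$ has no walk of length $k$ from $a$ to $b$. For $q=2$, this means that $a+b+k$ is odd. For $q\ge3$, it means that either $k=0$ and $a\ne b$, or $k=1$ and $a=b$.

\begin{lemma}\label{lem:links}
There are opposite instantiations for which this alignment has exactly one substitution on each blocked link, and no others. Consequently, if $w$ is isometric, then
\[n(w)\le2(N-|\operatorname{dom}\sigma|)+\#\{\text{blocked links}\}.\]
\end{lemma}

\begin{proof}
For each link, choose a walk of length $k$ from $a$, ending at $b$ if possible. At the $h$-th star of the link, let $Y$ take the value of the walk at time $h-1$, and let $X$ take its value at time $h$. These values differ. All pairs of the link are matches, except for the last pair when the link is blocked. The remaining stars form initial or final segments of orbits of $\sigma$. Such a segment has at most one prescribed end, so it can be filled in the same way without substitutions.
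\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{An ergodic template.}
By Theorem~\ref{thm:structure}, there are isometric templates whose lengths tend to infinity and whose star densities tend to $R_q$. Repeat each one periodically and shift it by a uniformly random amount. A fixed non-isometric word can occur only across a seam, so its probability tends to zero. Take a subsequential weak limit, and then a suitable ergodic component of it. We obtain a stationary ergodic process $(W_i)_{i\in\mathbb Z}$ whose finite substrings are almost surely isometric, with $\rho:=\Pr[W_0=\star]\ge R_q$. Put $p_a:=\Pr[W_0=a]$ for $a\in\Sigma$. Note that $\rho<1$, since $\star\star\star$ does not occur.

\paragraph{A perturbed shift.}
Let $N=L^2$ and $w=W_1\cdots W_N$, and cut the positions into $L$ segments of length $L$. Choose offsets $\delta_1,\dots,\delta_{L-1}$ uniformly from $\{0,\dots,H-1\}$, independently of each other and of $W$. For $i$ in segment $t<L$, put $\sigma(i):=i+L+\delta_t$, provided that this lies in segment $t+1$. The map $\sigma$ is strictly increasing, and it is undefined at no more than $L(H+1)$ positions. In the limits below, first $L\to\infty$ and then $H\to\infty$.

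\begin{claim}\label{cl:independent}
Fix events $E_0,\dots,E_m$, each depending on finitely many coordinates of $W$. For a uniformly random position $i$, the probability that $W$, viewed from $\sigma^h(i)$, satisfies $E_h$ for all $0\le h\le m$ tends to $\prod_h\Pr[E_h]$.
\end{claim}

\begin{proof}
Discard the $o(N)$ positions that lie in the last $m$ segments or within $mH$ of the end of a segment. For a remaining position $i$ in segment $t$, we have $\sigma^h(i)=i+hL+\delta_t+\dots+\delta_{t+h-1}$. Fix all offsets but the last one in $\sigma^m(i)$. Averaging over that offset replaces the indicator of $E_m$ by its average over $H$ consecutive translates. By stationarity and the ergodic theorem, this average is within $\varepsilon_H$ of $\Pr[E_m]$ in $L^1$, where $\varepsilon_H\to0$ does not depend on the location. Induction on $m$ finishes the proof.
\end{proof}

There are at most $N/m$ links of order at least $m$. Hence the expected number of blocked links, divided by $N$, tends to
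\[\Lambda:=\sum_{k\ge0}\rho^k\sum_{(a,b)\text{ blocked at order }k}p_ap_b.\]
Lemma~\ref{lem:links} gives $\rho\le\Lambda$.

\paragraph{The case $q\ge3$.}
By the Cauchy--Schwarz inequality,
\[\rho\le\Lambda=(1-\rho)^2-(1-\rho)\sum_ap_a^2\le(1-\rho)^2-\frac{(1-\rho)^3}q.\]
The function $r-(1-r)^2+(1-r)^3/q$ is strictly increasing on $[0,1]$. It is negative at $0$ and positive at $\frac{3-\sqrt5}2$. This proves the assertion for $q\ge3$.

\paragraph{The case $q=2$.}
With $f:=p_0-p_1$, we have
\[\Lambda=\sum_{k\ge0}\rho^k\,\frac{(1-\rho)^2-(-1)^kf^2}2=\frac{1-\rho}2-\frac{f^2}{2(1+\rho)}\le\frac{1-\rho}2.\]
So $\rho\le\frac13$. For the strict inequality, we show that $\rho<\Lambda$ by improving the alignment in a positive fraction of places.

Since $\rho\ge\frac16$, some word $y$ with exactly ten stars has probability $\kappa>0$. Let $\ell$ be its length. Apply Lemma~\ref{lem:links} to $y$ and the shift by one. This gives at least eight blocked links in $y$, each of order at most two.

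For a position $i$, put $c_h:=\sigma^h(i)-h$ for $0\le h\le10$. Call $i$ an \emph{anchor} if the following hold.
\begin{itemize}
\item For each $h$, the positions $c_h+1,\dots,c_h+\ell$ carry a copy of $y$.
\item $\sigma(c_h+r)=c_{h+1}+r+1$ for all $0\le h\le9$ and $0\le r\le\ell$.
\end{itemize}
The second condition holds for all but $o(N)$ positions. By Claim~\ref{cl:independent}, the expected density of anchors therefore tends to $\kappa^{11}$. Each $\sigma^h$ is injective, so a greedy choice keeps a fraction of the anchors, depending only on $\ell$, for which all the intervals $[c_h,c_h+\ell+1]$ are disjoint.

Start with the instantiations from Lemma~\ref{lem:links}, and consider a selected anchor. Each of the eight blocked links of $y$, started in one of the copies $0,\dots,7$, gives a blocked link of $\sigma$. So the pairs in the second condition contain at least $64$ substitutions. Make two changes.
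\begin{itemize}
\item For each $h\le9$, replace these $\ell+1$ pairs by the $\ell$ pairs $(c_h+r,c_{h+1}+r)$ with $1\le r\le\ell$. This adds $20$ insertions and deletions in total.
\item At the stars of copy $h$, set $Y$ to $h\bmod2$ and $X$ to $(h+1)\bmod2$. All the new pairs are now matches. The only changed symbols outside the new pairs are the stars of $Y$ in copy $0$ and those of $X$ in copy $10$. They add at most $20$ substitutions.
\end{itemize}
The instantiations remain opposite, and the cost drops by at least $24$ for each selected anchor. The final cost is still at least $n(w)$, because $w$ is isometric. Taking expectations and limits gives $\rho<\Lambda\le(1-\rho)/2$. Hence $R_2\le\rho<\frac13$.\qed

\subsection{Optimality of $5/14$ for Locally Distinct Padding}

\begin{proposition}\label{prop:tight}
Let $q\ge3$, and let $w$ be an isometric template of length $N$ with $n$ stars. If any two frozen symbols at distance at most six are different, then $n\le\frac5{14}N+O(1)$.
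\end{proposition}

\begin{proof}
For the shift by $s\in\{1,2,3\}$, the blocked links are exactly the pairs of frozen positions at distance $s$. There are $N-2n+H_s+O(1)$ of them, where $H_s$ counts the pairs of stars at distance $s$. Lemma~\ref{lem:links} gives $H_s\ge3n-N-O(1)$.

A \emph{gap} is a run of frozen positions, possibly empty, between consecutive stars. Let $n_r$ be the number of gaps of length $r$. Between any two gaps of length at most one there is a gap of length at least three. Otherwise, some substring has $t$ gaps, the outer two of length at most one and the others of length two. It has $t+1$ stars but only $t-2$ blocked links for the shift by one, contradicting Lemma~\ref{lem:links}.

It follows that $H_s=n_{s-1}$ for $s=1,2,3$, and that at least $n_0+n_1-1$ gaps have length at least three. Counting gaps,
\[n\ge2n_0+2n_1+n_2\ge5(3n-N)-O(1).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scaled}}

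Write the output symbols as $\pm1$ and read indices modulo $N$. Note that $Kn\le N$. Put $H:=\lceil Nn^{-1/3}\rceil$ and $a_i(X):=\frac1H\sum_{r=0}^{H-1}X_{i+r}$. Let $x$ be uniformly random, let $\bar x$ be its complement, and set $X=\varphi(x)$ and $Y=\varphi(\bar x)$.

Flipping one bit of $x$ changes $X$ by $K$ edits. This changes each prefix sum by $O(K)$, and hence each $a_i(X)$ by $O(K/H)$. By the Efron--Stein inequality,
\[\operatorname{Var}a_i(X)=O(nK^2/H^2)=O(n^{-1/3}).\]
Since $X$ and $Y$ have the same distribution, $\E[a_i(X)a_i(Y)]\ge-\operatorname{Var}a_i(X)$.

The sum $\sum_ia_i(X)a_i(Y)$ is an average of the sums $\sum_iX_iY_{i+s}$ over shifts with $|s|<H$. So for some $x$ and some such $s$, the string $X$ differs from the cyclic shift of $Y$ by $s$ in at most $\frac N2+O(Nn^{-1/3})$ positions. The cyclic shift costs at most $2H$ edits. Therefore
\[Kn=\ed(X,Y)\le\left(\tfrac12+O(n^{-1/3})\right)N.\]
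This proves the theorem.\qed

\begin{thebibliography}{XFQT26}

\bibitem[BDG$^+$26]{BDG} S.~Bhattacharya, S.~Dey, E.~Goldenberg, M.~Habib, B.~Haeupler, Karthik C.~S., and M.~Kouck\'y. Constant rate isometric embeddings of Hamming metric into edit metric. In \emph{ICALP 2026}, LIPIcs 374, 32:1--32:19. Section numbers refer to the full version, arXiv:2504.03605.

\bibitem[Bha25]{Bha} S.~Bhattacharya. \emph{String Similarity Measures: Metric Embeddings and Applications}. PhD thesis, Charles University, 2025.

\bibitem[BS22]{BS} G.~Bilardi and M.~Schimd. Computable bounds and Monte Carlo estimates of the expected edit distance. arXiv:2211.07644.

\bibitem[CHL$^+$19]{CHL} K.~Cheng, B.~Haeupler, X.~Li, A.~Shahrasbi, and K.~Wu. Synchronization strings: Highly efficient deterministic constructions over small alphabets. In \emph{SODA 2019}.

\bibitem[DP95]{DP} V.~Dan\v{c}\'ik and M.~Paterson. Upper bounds for the expected length of a longest common subsequence of two binary sequences. \emph{Random Structures \& Algorithms}, 6(4):449--458, 1995.

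\bibitem[GMR16]{GMR} S.~Ganguly, E.~Mossel, and M.~Z.~R\'acz. Sequence assembly from corrupted shotgun reads. arXiv:1601.07086.

\bibitem[HS21]{HS} B.~Haeupler and A.~Shahrasbi. Synchronization strings: Codes for insertions and deletions approaching the Singleton bound. \emph{Journal of the ACM}, 68(5), 2021.

\bibitem[Lue09]{Lue} G.~S.~Lueker. Improved bounds on the average length of longest common subsequences. \emph{Journal of the ACM}, 56(3), 2009.

\bibitem[Mil12]{Mil} J.~S.~Miller. Two notes on subshifts. \emph{Proceedings of the AMS}, 140:1617--1622, 2012.

\bibitem[Rub18]{Rub} A.~Rubinstein. Hardness of approximate nearest neighbor search. In \emph{STOC 2018}.

\bibitem[Ukk85]{Ukk} E.~Ukkonen. Algorithms for approximate string matching. \emph{Information and Control}, 64:100--118, 1985.

\bibitem[XFQT26]{XFQT} H.~Xu, S.~Fu, Y.~Qiao, and D.~Tao. Synchronization strings over the optimal alphabet. arXiv:2609.04122.

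\end{thebibliography}

\end{document}
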